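\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\vp}{\varphi}
\newcommand{\z}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title[Small extremal mappings]
{Small extremal mappings and a short proof of the Kosi\'nski--Nikolov estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the Kosi\'nski--Nikolov theorem: near a $\mathcal C^{2,\alpha}$-smooth strongly pseudoconvex boundary point, the angle between a chord of an extremal disc and the complex tangent space is at most a constant times the diameter of the disc. The proof uses only the Hahn--Banach theorem and classical function theory in the unit disc. It needs no global assumption on the domain.
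\end{abstract}

\maketitle

\section{Introduction}

Huang \cite{H2,H3} showed that the derivative of a small extremal mapping near a strongly pseudoconvex point is almost complex tangential. Kosi\'nski and Nikolov \cite[Theorem 3]{KN} obtained the same for chords, with a bound that is linear in the diameter of the mapping, and applied it to lower estimates of the Kobayashi distance.

Their proof exposes the boundary point, scales the domain to the ball, and shows that the scaled discs do not escape to the boundary. It then invokes the $\mathcal C^1$-convergence of complex geodesics under $\mathcal C^{2,\alpha}$-perturbations of the domain, which rests on the uniform regularity theory of Lempert and Huang (see \cite[Remark 2]{KN}). The later refinements \cite{KNT,KNO} also use scaling, and they take the theorem as an input (see \cite[Lemma 14]{KNO}).

In this note we give a direct proof. In suitable coordinates and in a suitable parametrization, a small extremal mapping satisfies the single equation
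$$\vp=\vp(0)+\vp'(0)\z+Q(E\circ\vp),$$
where $Q$ is a Fourier projection and $E$ is a fixed map with $dE(0)=0.$ A geometric series then shows that $\vp'$ is almost constant, and the theorem follows from Green's formula. We use no exposing theorem and no scaling. Nor do we quote any result on extremal mappings: their stationarity and boundary regularity are proved along the way, and we never need to know that they are unique or that they are geodesics.

\section{Definitions and main results}

Let $\Delta$ be the unit disc, $\TT=\bd\Delta,$ and let $D\subset\CC^d$ be a domain. Its Lempert function and Kobayashi metric are
\begin{align*}
l_D(z,w)&=\inf\{\tanh^{-1}\sigma:\sigma\in[0,1),\ f\in\mathcal O(\Delta,D),\ f(0)=z,\ f(\sigma)=w\},\\
\kappa_D(z;X)&=\inf\{\lambda>0:f\in\mathcal O(\Delta,D),\ f(0)=z,\ \lambda f'(0)=X\}.
\end{align*}
We call $\vp\in\mathcal O(\Delta,D)$ \emph{extremal} if, after a reparametrization by an automorphism of $\Delta,$
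\begin{equation}\label{ext}
l_D(\vp(0),\vp(\sigma))=\tanh^{-1}\sigma\ \text{ for some }\sigma\in(0,1),
\end{equation}
or $\kappa_D(\vp(0);\vp'(0))=1.$ In the second case we put $\sigma=0.$ The Kobayashi distance $k_D$ does not exceed $l_D,$ so this class contains all extremal mappings in the sense of \cite{KN}, and in particular all complex geodesics.

Write $\diam(\vp)$ for the Euclidean diameter of $\vp(\Delta)$ and $\delta_D$ for the distance to $\bd D.$ For a vector $X$ at a point $z$ near a $\mathcal C^2$-smooth part of $\bd D,$ let $X_N$ be its complex normal component at the boundary point nearest to $z.$ Throughout, $\alpha\in(0,1].$

\begin{thm}\label{main}
Let $D\subset\CC^d$ be a domain whose boundary is $\mathcal C^{2,\alpha}$-smooth and strongly pseudoconvex near $p\in\bd D.$ There are a neighborhood $U$ of $p$ and $C>0$ such that
$$|(z-w)_N|\le C|z-w|\diam(\vp)$$
whenever $z\ne w\in D\cap U$ lie in the range of an extremal mapping $\vp.$
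\end{thm}

This is \cite[Theorem 3]{KN}. There $D$ is also required to be an $FH$-domain, that is, a bounded pseudoconvex domain which is $\mathcal C^\infty$-smooth or whose closure has a Stein neighborhood basis.

Theorem \ref{main} will be deduced from the following description of small extremal mappings.\footnote{The constants implicit in $\lesssim$ and $\sim$ depend only on $D,$ $p,$ and the chosen defining function and coordinates.}

\begin{prop}\label{bilip}
For $D$ and $p$ as above there is a neighborhood $V$ of $p$ with the following property. Every extremal mapping $\vp$ with range in $V$ extends continuously to $\ov\Delta,$ maps $\TT$ into $\bd D,$ and, after a reparametrization, satisfies
$$|\vp(\z)-\vp(\eta)|\sim\diam(\vp)\,|\z-\eta|,\quad\z,\eta\in\ov\Delta.$$
\end{prop}

The same deduction gives a little more.

\begin{cor}\label{cor}
If $V$ is small enough and $\vp$ is parametrized as in Proposition \ref{bilip}, then, for $r=\diam(\vp)$ and $\z\in\Delta,$
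$$|\vp'(\z)|\sim r,\qquad|\vp'(\z)_N|\lesssim r|\vp'(\z)|,\qquad\delta_D(\vp(\z))\sim r^2(1-|\z|^2).$$
\end{cor}

The middle estimate is Huang's theorem in the sharper form found in \cite{KN}. The other two yield, for small discs, the relation $\diam(\vp)\sim\max(\delta_D\circ\vp)^{1/2}\sim\max|\vp'|,$ which was conjectured in \cite{KN} and proved in \cite[Proposition 4]{KNO}. For the domains treated in those papers, Proposition \ref{bilip} is implicit in their scaling analysis. Our contribution is the proof.

The closest earlier approach is Huang's treatment of the infinitesimal case \cite{H2,H3}, which also works with the stationary discs of Lempert \cite{L}. The sources of the individual ingredients are given where they are used.

\section{Extremal mappings and stationary discs}\label{stat}

We identify functions in the Hardy spaces $H^q$ with their boundary values. Besides the elementary theory of these spaces we need two classical theorems (see \cite[Chapters 2, 3 and 5]{Dur}).
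\smallskip

-- (F. and M. Riesz) If a nonzero complex measure on $\TT$ annihilates $\z^n$ for all $n\ge1,$ then it equals $k\,d\theta,$ where $k\in H^1$ and $k\ne0$ a.e.

-- (Privalov) The projection $\sum_{n\in\mathbb Z}c_n\z^n\mapsto\sum_{n\ge0}c_n\z^n$ is bounded on the H\"older space $\mathcal C^\beta(\TT)$ for $0<\beta<1.$
\smallskip

Take a strictly plurisubharmonic $\mathcal C^{2,\alpha}$ defining function $\rho$ near $p.$ Multiply it by a positive constant and make the usual local change of coordinates, namely an affine map followed by $x_1\mapsto x_1+P(x)$ with $P$ a quadratic form. This gives $p=0$ and
\begin{equation}\label{normal}
\rho(x)=2\re x_1+|x|^2+o(|x|^2).
\end{equation}
Put $\rho_j=\bd\rho/\bd x_j,$ $\bd\rho=(\rho_1,\dots,\rho_d)$ and $X\cdot Y=\sum X_jY_j.$ Fix a ball $B$ centered at $0$ so small that, on $\ov B,$ the change of coordinates is bi-Lipschitz, $\rho$ is convex, and $\bd\rho$ takes values in the open convex cone
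$$\Gamma=\{(X_1,X')\in\CC\times\CC^{d-1}:|X'|<\re X_1\}.$$
Then $\Omega=\{x\in B:\rho(x)<0\}$ is convex and corresponds to a subdomain of $D.$ An extremal mapping for $D$ whose range lies in a subdomain is extremal for that subdomain, since there are fewer competitors. So it is enough to prove Proposition \ref{bilip} for $\Omega.$

In the next two lemmas $\vp$ is an extremal mapping for $\Omega$ with $\vp(\Delta)\Subset B.$ The first one says that $\vp$ is stationary in the sense of Lempert \cite{L}. For completeness we include the duality proof of Royden and Wong \cite{RWK}.

\begin{lem}\label{dual}
One has $\rho\circ\vp=0$ a.e.~on $\TT,$ and there is $h\in H^1(\Delta,\CC^d)$ such that $\bar\z h(\z)$ is a positive multiple of $\bd\rho(\vp(\z))$ for a.e.~$\z\in\TT.$
\end{lem}

\begin{proof}
Parametrize $\vp$ as in the definition of extremality. Let $\mathcal A$ be the affine space of all $f\in\mathcal C(\ov\Delta,\CC^d)$ such that $(f-\vp)/(\z(\z-\sigma))$ is holomorphic in $\Delta.$ It is nonempty, as it contains an affine map.

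No $f\in\mathcal A$ sends $\TT$ into $\Omega.$ Otherwise $f(\ov\Delta)\subset\Omega$ by convexity. If $\sigma>0,$ the disc $f(\z)+(f(\sigma)-f(\tau))\z/\tau,$ with $\tau<\sigma$ close to $\sigma,$ then contradicts \eqref{ext}. If $\sigma=0,$ use $f(\z)+\tau f'(0)\z$ with small $\tau>0$ instead.

The set $\mathcal C(\TT,\Omega)$ is open and convex in $\mathcal C(\TT,\CC^d).$ By the Hahn--Banach theorem there is a nonzero $\CC^d$-valued measure $\mu$ with
$$\re\int_\TT(g-f)\cdot d\mu\le0,\quad g\in\mathcal C(\TT,\Omega),\ f\in\mathcal A.$$
We may add $c\,\z^n(\z-\sigma)$ to $f$ for any $c\in\CC^d$ and $n\ge1,$ so $\mu$ annihilates these maps. By the F. and M. Riesz theorem, $d\mu=\nu\,d\theta,$ where $k=(\z-\sigma)\nu\in H^1$ and $\nu\ne0$ a.e. The function $(f-\vp)\cdot\nu\in\z H^1$ has mean zero, and hence
$$\re\int_\TT(g-\vp)\cdot\nu\,d\theta\le0,\quad g\in\mathcal C(\TT,\Omega).$$

Let $x\in\Omega$ and let $S\subset\TT$ have positive measure. The map equal to $x$ on $S$ and to $\vp$ off $S$ is the bounded a.e.~limit of its Poisson means, which belong to $\mathcal C(\TT,\Omega).$ Therefore $\re\int_S(x-\vp)\cdot\nu\,d\theta\le0.$ Let $x$ run over a countable dense set. We find that, for a.e.~$\z,$ the nonzero functional $x\mapsto\re(x\cdot\nu(\z))$ attains its maximum over $\ov\Omega$ at the point $\vp(\z)\in B.$ So $\rho(\vp(\z))=0,$ and $\nu(\z)$ is a positive multiple of $\bd\rho(\vp(\z)).$ Finally, $h=(1-\sigma\z)k$ satisfies $\bar\z h=|1-\sigma\z|^2\nu$ on $\TT.$
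\end{proof}

Dividing by $h_1$ removes the unknown positive factor, at the cost of at most one pole. We choose the parametrization by moving this pole to the origin. (For a related factorization, see Berkson and Porta \cite{BP}.)

\begin{lem}\label{pole}
After a reparametrization of $\vp,$ the functions $\z\,(\rho_j/\rho_1)(\vp(\z))$ on $\TT,$ $2\le j\le d,$ belong to $H^\infty.$
\end{lem}

\begin{proof}
For $0<s<1$ set $h^s(\z)=h(s\z)-(1-s^2)h(0).$ Comparing Fourier series, we see that $\bar\z h^s(\z)/s,$ $\z\in\TT,$ is the value at $s\z$ of the Poisson integral of $\bar\z h.$ Since $\bar\z h\in\Gamma$ a.e., it follows that $\bar\z h^s\in\Gamma$ on $\TT.$ In particular $\re(\bar\z h^s_1)>0$ there, so $h_1^s$ has exactly one zero $a_s$ in $\Delta,$ by the argument principle. With $m_a(\z)=(\z-a)/(1-\bar a\z),$ the maximum principle gives $|m_{a_s}h^s_j|\le|h^s_1|$ in $\Delta.$

Let $s\to1$ along a sequence such that $a_s\to a\in\ov\Delta.$ Then $|m_ah_j|\le|h_1|$ in $\Delta.$ If $|a|=1,$ then $|m_a|\equiv1$ and the inequality also holds with $a=0.$ So we may assume that $a\in\Delta.$ Now $m_ah_j/h_1$ belongs to $H^\infty$ and has boundary values $m_a\,(\rho_j/\rho_1)\circ\vp.$ It remains to replace $\vp$ by $\vp\circ m_a^{-1}.$
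\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

In this section we assume Proposition \ref{bilip} and work in the original coordinates. We may take $V$ to be a ball centered at $p,$ of radius $2c,$ which is relatively compact in a ball where $\rho$ is a strictly plurisubharmonic defining function with $|\bd\rho|\sim1$ and bounded second derivatives.

\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ be the ball of radius $c$ about $p,$ and let $r=\diam(\vp).$ If $r\ge c,$ the estimate holds with $C=1/c.$ Otherwise $\vp(\Delta)\subset V,$ and we parametrize $\vp$ as in Proposition \ref{bilip}. In particular, $|\vp'|\sim r.$

The function $v=\rho\circ\vp$ is continuous on $\ov\Delta$ and vanishes on $\TT.$ Moreover, $v_{\z\bar\z}\sim r^2,$ since this is the Levi form of $\rho$ evaluated at $\vp'.$ Differentiating Green's representation of $v,$ we get
$$\bd\rho(\vp(\z))\cdot\vp'(\z)=v_\z(\z)=\frac1\pi\int_\Delta\frac{(1-|\eta|^2)\,v_{\eta\bar\eta}(\eta)}{(\z-\eta)(1-\bar\eta\z)}\,dA(\eta)=O(r^2),$$
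because the kernel is at most $2/|\z-\eta|$ in modulus.

Let $q$ be the boundary point nearest to $z.$ As $\vp(\TT)\subset\bd D,$ we have $|z-q|\le r,$ and so $|\vp-q|\le2r$ on $\Delta.$ Since $\bd\rho$ is Lipschitz, it follows that
\begin{equation}\label{normalder}
|\bd\rho(q)\cdot\vp'|\lesssim r^2\quad\text{on }\Delta.
\end{equation}
Write $z=\vp(\z),$ $w=\vp(\eta),$ integrate \eqref{normalder} over $[\z,\eta],$ and use Proposition \ref{bilip} once more:
\[|(z-w)_N|=\frac{|\bd\rho(q)\cdot(z-w)|}{|\bd\rho(q)|}\lesssim r^2|\z-\eta|\lesssim r|z-w|.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\vp(\Delta)\subset U.$ The first two estimates follow from Proposition \ref{bilip} and \eqref{normalder}. Since $v_{\z\bar\z}\sim r^2$ and $v=0$ on $\TT,$ the maximum principle gives $-v\sim r^2(1-|\z|^2).$ This is the third estimate, because $-\rho\sim\delta_D$ on $D\cap U.$
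\end{proof}

\section{Proof of Proposition \ref{bilip}}

We return to the coordinates of Section \ref{stat}. Let $\vp$ be extremal for $\Omega,$ parametrized as in Lemma \ref{pole}, and suppose that $|\vp|<\eps.$ The number $\eps,$ smaller than the radius of $B,$ will be fixed below independently of $\vp.$ The implicit constants do not depend on $\eps.$ Put $b=\vp'(0),$ so that $|b|\le\eps$ by the Cauchy inequality.

Consider the $\mathcal C^{1,\alpha}$ map
$$\Phi=(\rho,\ \rho_2/\rho_1,\ \dots,\ \rho_d/\rho_1).$$
By \eqref{normal}, its linear part at $0$ is $(x_1+\bar x_1,\bar x_2,\dots,\bar x_d).$ Thus
\begin{equation}\label{lin}
\ov{\Phi(x)}=x+(\bar x_1,0')-E(x),\qquad E\in\mathcal C^{1,\alpha}(\ov B,\CC^d),\quad dE(0)=0.
\end{equation}
Let $Q$ be the orthogonal projection $\sum_{n\in\mathbb Z}c_n\z^n\mapsto\sum_{n\ge2}c_n\z^n$ in $L^2(\TT,\CC^d),$ where $\TT$ carries the normalized measure. Lemmas \ref{dual} and \ref{pole} say that $\z\,\Phi\circ\vp\in H^\infty.$ Hence $Q$ annihilates $\ov{\Phi\circ\vp}.$ It also annihilates $(\bar\vp_1,0').$ So \eqref{lin} gives $Q\vp=Q(E\circ\vp),$ that is,
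\begin{equation}\label{key}
\vp=\vp(0)+b\z+Q(E\circ\vp)\quad\text{a.e.~on }\TT.
\end{equation}

Formula \eqref{lin} is a form of Webster's observation \cite{W} that the complex tangent spaces of a Levi non-degenerate hypersurface make up a totally real manifold. Equation \eqref{key} is of Bishop type; Tumanov \cite{T} used such equations to construct stationary discs. We estimate its given bounded solution by two standard devices of elliptic regularity, difference quotients and a Neumann series (cf.~\cite{CCS} for the regularity of attached discs).
\smallskip

\noindent{\it Step 1: an $L^2$ bound for $\vp'.$} Take $\eps$ so small that $E$ is $\frac12$-Lipschitz on $\{|x|\le\eps\},$ and set $\vp_t(\z)=\vp(e^{it}\z).$ Since $Q$ has norm one and commutes with rotations, \eqref{key} implies that
$$\|\vp_t-\vp\|_{L^2}\le|t||b|+\tfrac12\|\vp_t-\vp\|_{L^2}.$$
So $\|\vp_t-\vp\|_{L^2}\le2|t||b|.$ Write $\vp=\sum c_n\z^n,$ divide by $|t|$ and let $t\to0.$ Parseval's identity and Fatou's lemma give $\sum n^2|c_n|^2\le4|b|^2.$

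Therefore $\vp'\in H^2$ and $\vp$ is continuous on $\ov\Delta.$ By Lemma \ref{dual}, $\rho\circ\vp=0$ on all of $\TT.$ Moreover, $\vp(e^{i\theta})$ is absolutely continuous, and its derivative $u=i\z\vp'$ satisfies $\|u\|_{L^2}\le2|b|\le2\eps.$ By the Cauchy--Schwarz inequality,
\begin{equation}\label{half}
|\vp(\z)-\vp(\eta)|\lesssim\eps|\z-\eta|^{1/2},\quad\z,\eta\in\TT.
\end{equation}

\noindent{\it Step 2: $\vp'$ is almost constant.} Let $\beta=\alpha/2,$ and give $\mathcal C^\beta(\TT)$ the norm equal to the supremum plus the H\"older seminorm. Consider $M=dE\circ\vp,$ a function on $\TT$ with values in the $\RR$-linear maps of $\CC^d.$ Since $dE$ is $\alpha$-H\"older and vanishes at $0,$ the bounds $|\vp|\le\eps$ and \eqref{half} give $\|M\|_{\mathcal C^\beta}\lesssim\eps^\alpha.$ By Privalov's theorem, $Q$ is bounded on $\mathcal C^\beta.$ Hence the $\RR$-linear operator
$$Tg=Q(Mg)$$
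has norm $\lesssim\eps^\alpha$ both on $L^2$ and on $\mathcal C^\beta.$ Fix $\eps$ so that both norms are at most $1/7.$

The map $E\circ\vp$ is absolutely continuous on $\TT$ with derivative $Mu\in L^2.$ So we may differentiate \eqref{key} in $\theta,$ obtaining $u=ib\z+Tu.$ Consequently, $u=\sum_{n\ge0}T^n(ib\z)$ in $L^2.$ As $\|ib\z\|_{\mathcal C^\beta}\le3|b|,$ this series converges in $\mathcal C^\beta$ as well, and
$$|\vp'-b|=|u-ib\z|\le3|b|\sum_{n\ge1}7^{-n}=\frac{|b|}2\quad\text{a.e.~on }\TT.$$
Since $\vp'\in H^2,$ the bound $|\vp'-b|\le|b|/2$ holds throughout $\Delta.$ Integration over segments now gives
$$\tfrac12|b||\z-\eta|\le|\vp(\z)-\vp(\eta)|\le\tfrac32|b||\z-\eta|,\quad\z,\eta\in\ov\Delta.$$
In particular $|b|\le\diam(\vp)\le3|b|,$ and the proposition follows.\qed

\end{document}
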